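# Phase randomization length of a disordered layered system and its frequency dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase of light transmitted through a stack of independent dielectric layers is studied analytically. Its distribution is proved to converge exponentially at every frequency and disorder strength, and the limit is found. The phase randomization length is obtained for long waves, where it is one third of the localization length, and for weak disorder. A causality sum rule shows that the numerically observed law $L_{ph}\sim\omega^{-2}$ cannot persist at high frequencies. It is replaced by a logarithmic law.

## 1. Introduction

Localization by disorder has been a central subject of wave physics since the work of Anderson [1]. In a layered system of length $L$, it makes the transmission coefficient $t=|t|e^{i\varphi}$ decay as $|t|\sim e^{-L/L_{loc}}$. The scaling theory [2] assumes in addition that scattering phases become uniform over a short distance. This assumption was soon found to fail in particular systems [3,4].

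Puzko and Merzlikin [5] simulated stacks of $N$ layers of thickness $d$. They observed that the density $P_N$ of $\varphi$ modulo $2\pi$ approaches a non-uniform limit $P_\infty$ exponentially. They used this decay to define the phase randomization length $L_{ph}$. We write their definition as

$$S(N)=\int_0^{2\pi}|P_N-P_\infty|^2\,d\varphi,\qquad \frac{d}{L_{ph}}=-\limsup_{N\to\infty}\frac{\ln S(N)}{N}.\tag{1}$$

Their data suggested $L_{ph}\sim\omega^{-2}$. The recent extension to anisotropic layers [6] is also numerical.

The closest analytical results concern the diffusion model of weak white-noise disorder. In that model Mello and Tomsovic [7] found $\langle e^{2i\varphi}\rangle$, and Ancliff [8] studied the transfer matrix by representations of $SU(1,1)$. Freilikher and Pustilnik [9] obtained the phase variance $3L/L_{loc}$. Treating the phase as Gaussian would then suggest $L_{ph}=L_{loc}/3$, but a variance does not determine the rate in (1).

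At finite disorder, the theory of random matrix products shows that the angles at the two ends of the stack converge and decouple exponentially [10,11]. This describes $\varphi$ modulo $\pi$, for Hölder test functions and with an unspecified rate. The natural error term there is $\langle|t|^2\rangle$. At weak disorder it decays as $e^{-L/2L_{loc}}$ up to a power of $L$ [12], which turns out to be slower than the true relaxation of the phase.

Three questions therefore remain for the layered system:

(a) What is the stationary distribution, and when is it uniform?

(b) Which quantity determines $L_{ph}$?

(c) What is the actual frequency dependence of $L_{ph}$?

Sections 2, 3 and 4 treat them in turn. The main step in (a) and (b) is to show that the rate of $\langle|t|^2\rangle$ drops out exactly. For (c) we prove an explicit formula at weak scattering, a sum rule, and a logarithmic law at high frequency.

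## 2. Phase randomization

The permittivities $\varepsilon_j=n_j^2$ are independent and identically distributed. Their density has compact support in $(0,\infty)$ and consists of finitely many pieces, each $C^1$ up to its ends. This includes the main example of [5], the uniform distribution on $[2,4]$. The external medium has index $n_0$, incidence is normal, and $\kappa=k_0d=\omega d/c$. Angle brackets denote ensemble averages.

A layer of index $n$ and optical thickness $\theta$ has the transfer matrix

$$\Gamma(n,\theta)=\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix},\quad a=\cos\theta+\tfrac i2(\nu+\nu^{-1})\sin\theta,\quad b=\tfrac i2(\nu-\nu^{-1})\sin\theta,$$

where $\nu=n/n_0$. It belongs to $G=SU(1,1)$. Put $g_j=\Gamma(n_j,\kappa n_j)$ and $M_N=g_1\cdots g_N$. A change of $n_0$ conjugates all these matrices by one element of $G$.

For any element of $G$, the transmission coefficient and the two reflection coefficients are $t=1/\bar a$, $z=b/\bar a$ and $w=-\bar b/\bar a$. They satisfy

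$$e^{2i\varphi}=t^2-zw,\qquad |t|^2=1-|z|^2=1-|w|^2,\tag{2}$$

$$t_{gh}=\frac{t_gt_h}{1-w_gz_h},\quad z_{gh}=z_g+\frac{t_g^2z_h}{1-w_gz_h},\quad w_{gh}=w_h+\frac{t_h^2w_g}{1-w_gz_h}.\tag{3}$$

The last formula reads $w_{gh}=m_h(w_g)$, where $m_h$ is a Möbius automorphism of the unit disk $\mathbb D$. Reversing the stack exchanges $z$ and $w$, so they have the same distribution. The Haar measure of $G$ is $|t|^{-4}d^2w\,d\varphi$. In particular, $t^2\in L^2(G)$.

We use the generators

$$\Theta=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad X_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad X_2=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad [X_1,X_2]=-2\Theta .$$

The matrices $e^{\theta\Theta}$ are called rotations. Conjugation by $e^{\theta\Theta}$ turns the $(X_1,X_2)$ plane by $2\theta$. With $q=\kappa n_0$ and $x=q(\nu^2-1)/2$, a layer matrix equals

$$e^{q\Theta+x(\Theta+X_2)}=e^{q\Theta/2}\,e^{xY+x^2Z+O(x^3)}\,e^{q\Theta/2},\qquad Y=\Theta+\frac{\sin q}{q}X_2,\tag{4}$$

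where $Z$ depends continuously on $q$.

We first need a smoothing property of the type studied by Ricci and Stein [13].

**Lemma 1.** *For every $\kappa>0$ there is $N_0$ such that $M_{N_0}$ has a compactly supported $C^5$ density on $G$.*

*Proof.* The map $(\varepsilon_1,\varepsilon_2,\varepsilon_3)\mapsto M_3$ is analytic. To see that its Jacobian is not identically zero, take $\varepsilon_j=n_0^2$ and choose $n_0$ so that $\sin2q\neq0$. By (4), the three derivatives are, up to a common translation, multiples of $Y$ turned by $0$, $2q$ and $4q$. These are linearly independent. By the Łojasiewicz inequality, the Jacobian is therefore smaller than $\eta$ in modulus only on a set of measure $O(\eta^c)$ in any compact box, for some $c\in(0,1]$.

Mollify the density of $\varepsilon$ on the scale $\eta$ and cut this set off smoothly. Each integration by parts then costs a fixed power of $\eta$. The law of $M_3$ thus splits into a density with $C^6$ norm $O(\eta^{-A})$ and a remainder of total variation $O(\eta^c)$.

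Taking the $j$-th convolution power, the law of $M_{3j}$ splits into a density $D_\eta$ with $C^6$ norm $O(\eta^{-A})$ and a remainder $O(\eta^{cj})$. All supports lie in one compact set. Apply the interpolation inequality $\|u\|_{C^5}\le C\|u\|_{L^1}^{1/9}\|u\|_{C^6}^{8/9}$ to $u=D_\eta-D_{\eta/2}$. If $cj>8A$, the densities converge in $C^5$ along $\eta=2^{-l}$. ∎

Say that a function $F$ on $G$ has *weight* $m$ if $F(e^{\theta\Theta}g)=e^{im\theta}F(g)$. The functions $t,z,w$ have weights $1,2,0$. The operator $\mathcal PF(g)=\langle F(gg_1)\rangle$ preserves weights. Five integrations by parts along the rotations give, for $m\ne0$ and $N\ge N_0$,

$$|\langle F(M_N)\rangle|\le C|m|^{-5}\,\|\mathcal P^{N-N_0}F\|_{L^2(\Omega)},\tag{5}$$

where $\Omega\subset G$ is a fixed compact set. In particular, $P_N$ exists and has Fourier coefficients $c_m(N)=\langle e^{im\varphi}\rangle=O(|m|^{-5})$.

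Call a continuous unitary representation $\pi$ of $G$ *admissible* if no nonzero vector is fixed by all rotations. Define

$$R=\inf_N\ \sup_{\pi\ \mathrm{admissible}}\|\langle\pi(M_N)\rangle\|^{1/N}.$$

By submultiplicativity, the infimum is a limit. It does not depend on $n_0$.

A standard argument gives $R<1$. Otherwise there would be unit vectors $v$ in admissible representations with $\langle\|\pi(M)v-\pi(M')v\|^2\rangle\to0$, for independent copies $M,M'$ of $M_{N_0}$. Their density is bounded below on a ball. Hence $\|\pi(h)v-v\|\to0$ uniformly for $h$ near the identity, and so uniformly over all rotations. This is impossible, because the average of $\pi(e^{\theta\Theta})v$ over $\theta$ is zero.

**Theorem 1.** *The limits $s_k=\lim_N\langle z(M_N)^k\rangle$ exist. For every $\beta\in(R,1)$, $k\geq1$ and $N\ge N_0$,*

$$|c_{2k}(N)-(-1)^ks_k^2|\le C_\beta\,k^{-3}\beta^N.\tag{6}$$

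*The density*

$$P_\infty(\varphi)=\frac1{2\pi}\Big(1+2\,\mathrm{Re}\sum_{k\ge1}(-1)^ks_k^2e^{-2ik\varphi}\Big)\tag{7}$$

*is uniform if and only if a single layer satisfies $\langle z(g_1)^k\rangle=0$ for all $k\ge1$. If $\varepsilon\ge n_0^2$ almost surely, it is non-uniform at every frequency.*

*Proof.* Let $\mathcal H\subset L^2(G)$ be the closed span of the monomials $t^{2p}z^jw^l$ with $p\ge1$ and $j,l\ge0$. Expanding the denominators in (3) in geometric series shows that $\mathcal H$ is invariant under right translations. A right rotation multiplies such a monomial by $e^{2i(p+l)\theta}$, so this representation is admissible. Hence $\|\mathcal P^N|_{\mathcal H}\|\le C\beta^N$.

By (2), the function $e^{2ik\varphi}-(-zw)^k$ belongs to $\mathcal H$, has weight $2k$, and is bounded by $k|t|^2$. By (5), its average is $O(k^{-4}\beta^N)$. It remains to estimate $\langle z^kw^k\rangle$.

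For $v$ holomorphic near the closed disk, put $\mathcal Qv=\langle v\circ m_{g_1}\rangle$. The norm $\|v'\|_{L^2(\mathbb D)}$ is Möbius invariant, so holomorphic functions modulo constants carry an admissible representation. Therefore $v_j=\mathcal Q^jw^k$ satisfies $\|v_j'\|_{L^2(\mathbb D)}\le C\sqrt k\,\beta^j$.

Now $v_j(0)=\langle w(M_j)^k\rangle$, and $v_{j+1}(0)-v_j(0)=O(\|v_j'\|)$ because $w(g_1)$ stays in a compact subset of $\mathbb D$. Thus $s_k$ exists and

$$|v_j(0)-s_k|+\|v_j-s_k\|_{L^2(\mathbb D)}\le C\sqrt k\,\beta^j.\tag{8}$$

Next,

$$\mathcal P[z^kv(w)]=z^k(\mathcal Qv)(w)+Bv,\qquad Bv(g)=\big\langle(z_{gg_1}^k-z_g^k)\,v(m_{g_1}(w_g))\big\rangle.$$

By (3), $Bv\in\mathcal H$ and $|Bv|\le Ck|t|^2\langle|v\circ m_{g_1}(w)|\rangle$. The formula for the Haar measure gives $\|Bv\|_{L^2(G)}\le Ck\|v\|_{L^2(\mathbb D)}$. Iterating,

$$\mathcal P^N[z^k(w^k-s_k)]=z^k(v_N-s_k)+\sum_{j<N}\mathcal P^{N-1-j}B(v_j-s_k).$$

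By (8), this has norm $O(k^{3/2}N\beta^N)$ in $L^2(\Omega)$. By (5), $\langle z^k(w^k-s_k)\rangle=O(k^{-7/2}N\beta^N)$. Also $s_k=O(k^{-5})$ by (5), and $\langle z^k\rangle=\langle w^k\rangle$. Hence $s_k\langle z^k\rangle-s_k^2=O(k^{-9/2}\beta^N)$. Since $\beta>R$ is arbitrary, the factor $N$ can be absorbed, and (6) follows.

For the criterion, (3) gives a uniformly convergent expansion $z_{g_1h}^k=z_{g_1}^k+\sum_{l\ge1}A_{kl}(g_1)z_h^l$. If all $s_l$ vanish, averaging over an increasingly long stack $h$ gives $\langle z_{g_1}^k\rangle=0$. Conversely, if all one-layer moments vanish, then all moments vanish for every $N$ by induction. Finally, a single layer has $\mathrm{Re}\,z=-\frac14|t|^2(\nu^2-\nu^{-2})\sin^2\theta$. This is negative almost surely when $\nu\ge1$. ∎

## 3. Phase randomization length

The odd harmonics carry the remaining information about $\varphi$. The group $G$ acts on the unit circle by $\zeta\mapsto(a\zeta+b\bar\zeta)/|a\zeta+b\bar\zeta|$. On continuous odd functions, $f(-\zeta)=-f(\zeta)$, define the one-layer operator

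$$\mathcal Tf=\langle f\circ g_1\rangle,$$

and let $\Lambda$ be its spectral radius. It does not depend on $n_0$.

Write $e_m(\zeta)=\zeta^m$, and let $(\cdot,\cdot)$ be the normalized scalar product on the circle. For fixed $\zeta$, the function $g\mapsto (e_m\circ g)(\zeta)$ has weight $m$. Hence (5) gives $\|\mathcal T^{N_0}e_m\|_\infty\le C|m|^{-5}$. Thus $\mathcal T^{N_0}=\sum_m(\cdot,e_m)\mathcal T^{N_0}e_m$ is compact, and the nonzero spectrum of $\mathcal T$ consists of isolated eigenvalues of finite multiplicity.

**Theorem 2.** *One has $\Lambda<1$. Let $\beta\in(R,1)$, and let $\Pi$ be the spectral projection of $\mathcal T$ for the eigenvalues of modulus at least $\beta$. With $I_m=2\sin(m\pi/2)/(m\pi)$, uniformly in $\varphi$,*

$$P_N(\varphi)=P_\infty(\varphi)+\frac1{2\pi}\sum_{m\ \mathrm{odd}}\frac{(\mathcal T^N\Pi e_m,e_m)}{I_m}\,e^{-im\varphi}+O(\beta^N).\tag{9}$$

*Consequently,*

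$$\frac d{L_{ph}}\ge-2\ln\max(\Lambda,R)>0,\qquad\text{and}\qquad\frac d{L_{ph}}=-2\ln\Lambda\ \text{ if }\Lambda>R.\tag{10}$$

*Proof.* Clearly $\|\mathcal T\|\le1$. Suppose $\mathcal Tf=\lambda f$ with $|\lambda|=1$. At a maximum point $\zeta$ of $|f|$, we must have $(f\circ g)(\zeta)=\lambda f(\zeta)$ for every $g$ in the support of $g_1$. The set of maximum points is therefore invariant under these $g$. One of them is conjugate to an irrational rotation, so this set is the whole circle. By Lemma 1, $f$ is then invariant under a neighbourhood of the identity, hence under all of $G$. Since $-1\in G$ and $f$ is odd, $f=0$. Thus $\Lambda<1$.

For odd $m$, direct substitution gives

$$(e_m\circ g,e_m)=e^{im\varphi}I_m(|z|),\qquad I_m(\rho)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{im\arg(1+\rho e^{ix})}dx,$$

with $I_m(1)=I_m$. Since $\partial_\rho\arg(1+\rho e^{ix})=\sin x/|1+\rho e^{ix}|^2$,

$$|I_m'(\rho)|\le\frac{|m|}{\pi\rho}\ln\frac{1+\rho}{1-\rho}.$$

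The function $e^{im\varphi}-(e_m\circ g,e_m)/I_m$ is therefore bounded by $Cm^2|t|^2\ln(e/|t|)$. Its norm in $L^2(G)$ is $O(m^2)$, it has weight $m$, and it is odd under $g\mapsto-g$. Odd functions in $L^2(G)$ form an admissible representation, because $-1$ is a rotation. So (5) yields

$$c_m(N)=(\mathcal T^Ne_m,e_m)/I_m+O(|m|^{-3}\beta^N).$$

Inserting $\Pi$ changes the right side by $O(|m|^{-4}\beta^N)$. Together with (6), this proves (9) and the inequality in (10).

To exclude cancellations in (9), integrate it against $\mathrm{sgn}\cos\varphi=\sum_{m\ \mathrm{odd}}I_me^{im\varphi}$:

$$\int_0^{2\pi}(P_N-P_\infty)\,\mathrm{sgn}\cos\varphi\,d\varphi=\mathrm{tr}(\mathcal T^N\Pi)+O(\beta^N)=\sum_{|\lambda_j|\ge\beta}\lambda_j^N+O(\beta^N).$$

The left side is at most $\sqrt{2\pi S(N)}$ in modulus. Take $R<\beta<\Lambda$. The generating function $\sum_j(1-\lambda_jx)^{-1}$ of the power sums has a pole on $|x|=1/\Lambda$. Hence $\limsup S(N)^{1/2N}\ge\Lambda$, which proves the equality. ∎

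The decay rate of $\langle|t|^2\rangle$ does not enter (9). That rate comes from representations with a rotation-invariant vector, and these are absent from the definition of $R$.

## 4. Frequency dispersion of phase randomization length

### 4.1. Long waves and weak disorder

Write $\varepsilon=\langle\varepsilon\rangle+\sigma\xi$, where $\xi$ has mean $0$ and variance $1$. Keep $\langle\varepsilon\rangle$, $n_0$ and the law of $\xi$ fixed, and put

$$q=\kappa\sqrt{\langle\varepsilon\rangle},\qquad\delta=\frac{q\sigma}{2\langle\varepsilon\rangle}.$$

Let $\sigma$ and $\kappa$ vary so that

$$\delta\to0,\qquad q\to q_*\in[0,\infty)\setminus\{\pi,2\pi,\dots\},\qquad\delta^2/\sin2q\to0.\tag{11}$$

This covers the long-wave limit at fixed disorder of any strength. It also covers weak disorder at any fixed frequency with $\sin2q\ne0$. Put $\alpha=\sin q_*/q_*$, with $\alpha=1$ if $q_*=0$.

**Theorem 3.** *Under (11), eventually $\Lambda>R$, and $S(N)e^{Nd/L_{ph}}$ stays between two positive constants as $N\to\infty$. Moreover,*

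$$\frac d{L_{ph}}=\frac{\sigma^2}{8\langle\varepsilon\rangle^2}\,(2q^2+\sin^2q)\,(1+o(1)),\qquad\frac{L_{loc}}{L_{ph}}\to1+\frac2{\alpha^2}.\tag{12}$$

*In particular, $L_{ph}/L_{loc}\to1/3$ as $\omega\to0$.*

Weak convergence of such products to a diffusion is well known, see for example [14]. It is not sufficient here, because (1) involves all harmonics and all lengths. We strengthen it by shifting the random variables, following an idea of Bismut [15]. In the next lemma the external medium is matched, $n_0^2=\langle\varepsilon\rangle$.

**Lemma 2.** *Assume (11), and let $J\delta^2\to1$. Then $W_J=M_Je^{-Jq\Theta}$ converges in total variation to the position $W$ at time $1$ of the diffusion on $G$ that starts at the identity and has generator*

$$\mathcal L=\tfrac12\Theta^2+\tfrac{\alpha^2}4(X_1^2+X_2^2)+c_0\Theta,$$

*for some real $c_0$.*

*Proof.* By (4), $W_j=\tilde g_1\cdots\tilde g_j$ with $\tilde g_j=\exp(\delta\xi_jY_j+\delta^2\xi_j^2Z_j+O(\delta^3))$. Here $Y_j,Z_j$ are $Y,Z$ conjugated by $e^{(j-1/2)q\Theta}$.

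Partial sums of $e^{2ijq}$ and $e^{4ijq}$ are $O(1/|\sin2q|)=o(\delta^{-2})$. So $Y_j\otimes Y_j$ and $Z_j$ average to their means over rotations, which are $\mathrm{diag}(1,\alpha^2/2,\alpha^2/2)$ and $c_0\Theta$.

By the functional central limit theorem, $\sum_{j\le\tau/\delta^2}(\tilde g_j-1)$ converges to a Brownian motion with drift. This process is a martingale of bounded quadratic variation plus a drift of bounded variation. For such drivers, solutions of $dW=W\,d(\text{driver})$ converge together with the drivers [16, Theorem 5.4]. This gives weak convergence of the paths to the diffusion.

We now show that the laws are asymptotically equicontinuous under left translations. Choose a nonzero smooth $\psi\ge0$ supported in an interval where the density of $\xi$ is $C^1$ and bounded below. Fix a small $\tau>0$. For $u$ in the unit ball of the Lie algebra, with $\Theta,X_1,X_2$ orthonormal, make the shift

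$$\xi_j\mapsto\xi_j+\delta\,(u\cdot Y_j)\,\psi(\xi_j),\qquad j\le\tau/\delta^2.$$

Each squared Hellinger distance is $O(\delta^2|u|^2)$. The joint law therefore changes by $O(|u|)$ in total variation. The matrix $W_J$ becomes $\Psi(u)W_J$, where

$$\Psi(u)=\prod_{j\le\tau/\delta^2}W_{j-1}\,\tilde g_j(u)\,\tilde g_j(0)^{-1}\,W_{j-1}^{-1}.$$

Its derivative at zero is

$$\Psi'(0)u=\delta^2\sum_j\psi(\xi_j)(u\cdot Y_j)\,W_{j-1}(Y_j+O(\delta))W_{j-1}^{-1}.$$

For a small constant $c_1$ independent of $\tau$, let $\mathcal E$ be the event on which both of the following hold:

- $\|W_j-1\|\le c_1$ for all $j\le\tau/\delta^2$;
- $\delta^2\sum_j\psi(\xi_j)Y_j\otimes Y_j$ is within $c_1\tau$ of $\tau\langle\psi\rangle\,\mathrm{diag}(1,\alpha^2/2,\alpha^2/2)$.

By path convergence and the law of large numbers, its probability tends to $1$ when first $\delta\to0$ and then $\tau\to0$.

On $\mathcal E$, we have $\|\Psi'(0)^{-1}\|\le C/\tau$. Each factor of $\Psi$ is $1+O(\delta^2)$ in $C^3$, so $\Psi$ is bounded in $C^3$. Take $u$ random and independent, with a smooth density in a ball of radius $\eta\le\eta(\tau)$. By the inverse function theorem, on $\mathcal E$ the conditional law of $\Psi(u)$ has a Lipschitz density, with a bound depending only on $\tau$ and $\eta$. Hence

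$$\|\mathrm{Law}(hW_J)-\mathrm{Law}(W_J)\|_{TV}\le C_{\tau,\eta}\|h-1\|+C\eta+C\,\mathrm{Prob}(\mathcal E^c).$$

The upper limit of the left side as $\delta\to0$ therefore tends to zero as $h\to1$. Convolution with a narrow continuous probability density thus changes these laws, and their weak limit, arbitrarily little. After convolution, weak convergence implies $L^1$ convergence by Scheffé's lemma. ∎

*Proof of Theorem 3.* We may compute $R$, $\Lambda$ and $L_{loc}$ in the matched medium, and it is enough to argue along subsequences. Among any $O(1/|\sin q|)$ consecutive integers there is one with $|\sin(Jq+c_0)|\ge1/2$. Choose such $J$ with $J\delta^2\to1$, and let $Jq$ converge modulo $2\pi$.

*The radius $R$.* In a unitary representation, $\mathcal L$ commutes with $\Theta$. For a smooth vector with $\Theta v=imv$, the commutation relation gives

$$2|m|\|v\|^2\le2\|X_1v\|\|X_2v\|\le\|X_1v\|^2+\|X_2v\|^2 .$$

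Admissibility means that $|m|\ge1$, so $-\mathrm{Re}(\mathcal Lv,v)\ge\frac12(1+\alpha^2)\|v\|^2$. Total variation controls all unitary representations at once, and Lemma 2 gives

$$R^J\le e^{-1/2-\alpha^2/2}+o(1).$$

*The radius $\Lambda$.* Write $\zeta=e^{i\vartheta}$. On the circle, $\Theta$, $X_1$ and $X_2$ act as $\partial_\vartheta$, $-\sin2\vartheta\,\partial_\vartheta$ and $\cos2\vartheta\,\partial_\vartheta$. Hence $X_1^2+X_2^2=\partial_\vartheta^2$. By Lemma 2, $\mathcal T^J$ converges in operator norm to a compact operator with eigenfunctions $e_m$, $m$ odd, and eigenvalues

$$\lim e^{im(Jq+c_0)}\,e^{-(1/2+\alpha^2/4)m^2}.$$

The two leading eigenvalues are distinct by the choice of $J$. So $\mathcal T$ has exactly two eigenvalues $\lambda,\bar\lambda$ of maximal modulus. They are simple, their projections $\Pi_\pm$ converge, and

$$\Lambda^J\to e^{-1/2-\alpha^2/4}.$$

Since $\alpha\neq0$, eventually $\Lambda>R$. Now (10) gives $d/L_{ph}\sim\delta^2(1+\alpha^2/2)$, which is the first formula in (12).

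*The localization length.* The number $Jd/L_{loc}$ lies between the minimum and the maximum over $\zeta$ of $\langle\ln|a\zeta+b\bar\zeta|\rangle$, evaluated for $M_J$. The generator $\mathcal L$ applied to this logarithm equals $\alpha^2/2$, and $\langle\|W_J\|^2\rangle$ is bounded. This recovers the classical value $d/L_{loc}\sim\delta^2\alpha^2/2$ [12] and gives the second formula.

*The two-sided bound.* The upper bound on $S(N)$ follows from (9) and the simplicity of $\lambda$. For the lower bound, use

$$c_1(N)=\tfrac\pi2\big[\lambda^N(\Pi_+e_1,e_1)+\bar\lambda^N(\Pi_-e_1,e_1)\big]+o(\Lambda^N).$$

It suffices that the two amplitudes differ in modulus. Passing to the actual external medium conjugates by a fixed map $h$ that stretches the real and imaginary axes of $\zeta$. The amplitudes then tend to $(e_1\circ h,e_{\pm1})(e_{\pm1}\circ h^{-1},e_1)$. Each factor has the form $A\pm B$ with $A,B>0$, because $h$ and $h^{-1}$ preserve the signs of $\cos\vartheta$ and $\sin\vartheta$. So the moduli differ. ∎

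The function $2q^2+\sin^2q$ is increasing and lies between $2q^2$ and $3q^2$, whereas $1/L_{loc}$ oscillates as $\sin^2q$. Formula (12) thus accounts for the monotonic, nearly quadratic dispersion reported in [5]. For $\varepsilon$ uniform on $[2,4]$, it gives $L_{ph}\sim24d/\kappa^2$ as $\kappa\to0$.

### 4.2. High frequencies

Let $n_-$ be the lower end of the support of $n$.

**Theorem 4.** *Fix the distribution of $\varepsilon$.*

*(i) For all large $\kappa$, $L_{ph}\le Cd/\ln\kappa$.*

*(ii) The following sum rule holds:*

$$\int_0^\infty\frac d{L_{ph}(\kappa)}\,\frac{d\kappa}{\kappa^2}\le2\pi\big(\sqrt{\langle\varepsilon\rangle}-n_-\big).\tag{13}$$

*(iii) If the density of $\varepsilon$ has a positive right limit at $n_-^2$, then for all large $y$,*

$$\frac1y\int_0^y\frac d{L_{ph}(\kappa)}\,d\kappa\le2\pi\ln y+C.\tag{14}$$

Bounding a logarithmic frequency integral by causality is a classical device, used for absorbers in [17] and for mirrors in [18]. The new point here is a lower bound on the relaxation of the averaged phase at imaginary frequency.

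*Proof of (i).* Let $U_j$ be independent and uniform on $[0,2\pi]$. For $0\le s\le1$ put

$$F_s(U)=\prod_{j=1}^3\Gamma(n_j+sU_j/\kappa,\ \kappa n_j+U_j).$$

The density of $n$ has bounded variation, so the laws of $F_1$ and $M_3$ differ by $O(1/\kappa)$ in total variation. In $F_0$ the optical thicknesses are uniform and independent of the indices. Averaging over one of them annihilates every admissible representation and every odd function on the circle, since $\Gamma(n,\cdot)$ is conjugate to the rotation group.

The Jacobian of $\prod_j\Gamma(n_j,\theta_j)$ with respect to $(\theta_1,\theta_2,\theta_3)$ is analytic in the $n_j$ and $\theta_j$. It is nonzero at $n_2=n_0$, $n_1=n_3\ne n_0$, $\theta_2=\pi/4$. There the three derivatives are, up to translation, $A\Theta+BX_2$, $\Theta$ and $A\Theta\pm BX_1$ with $B\ne0$. So this Jacobian is smaller than $\eta$ in modulus with probability $O(\eta^c)$, uniformly in $\kappa$.

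Let $\chi(U)$ cut off that set and the boundary of the cube, with $|\nabla\chi|\le C/\eta$. Take $\eta=\kappa^{-1/3}$ and put $V=(D_UF_s)^{-1}\partial_sF_s$ on the support of $\chi$. For a smooth test function $f$,

$$\frac d{ds}\int\chi\,f(F_s)\,dU=-\int f(F_s)\,\mathrm{div}(\chi V)\,dU=O\big(\kappa^{-1}\eta^{-2}\|f\|_\infty\big).$$

Thus the laws of $F_0$ and $F_1$ differ by $O(\kappa^{-c'})$ for some $c'>0$. Hence $\max(\Lambda,R)^3=O(\kappa^{-c'})$, and (10) gives (i). ∎

*Proof of (ii) and (iii).* For one layer, with $r=(1-\nu)/(1+\nu)$,

$$t=\frac{(1-r^2)e^{i\theta}}{1-r^2e^{2i\theta}},\qquad z=w=\frac{r(1-e^{2i\theta})}{1-r^2e^{2i\theta}}.$$

These are bounded and analytic for $\mathrm{Im}\,\kappa\ge0$, and $|z|\le2|r|/(1+r^2)<1$. Add the layers one at a time, using (3) and the maximum principle. This shows that $t$, $z$, $w$ and $t^2-zw$ are analytic and bounded by $1$ for every stack. Hence

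$$f_N(\kappa)=c_2(N+1)-c_2(N),\qquad c_2(N)=\langle t^2-zw\rangle,$$

is analytic and bounded by $2$ in the upper half-plane.

At $\kappa=iy$, the number $2/t$ is the sum of the entries of the product of the positive matrices

$$\mathsf M_j=\exp\left[y\begin{pmatrix}0&n_0\\ \varepsilon_j/n_0&0\end{pmatrix}\right].$$

So $t$ decreases in every $\varepsilon_j$, and $0<t\le2e^{-Nn_-y}$.

Also $z=(1-\mathcal Y)/(1+\mathcal Y)$. Here the admittance $\mathcal Y$ is obtained by integrating $\mathcal Y'=n_0y(\nu^2-\mathcal Y^2)$ across the stack from the initial value $1$, with length measured in units of $d$. The same holds for $w$ in the opposite direction. It follows that $z$ and $w$ are real and have strictly negative derivatives in every $\varepsilon_j$. They also satisfy $|z|,|w|\le r_*<1$, with $r_*$ independent of $y$ and $N$.

Put $\tau_N=\langle t(M_N)^2\rangle$. Below, $\asymp$ denotes two-sided bounds with constants depending on $y$ but not on $N$ or $j$. By (3), $\tau_{j+l}\asymp\tau_j\tau_l$, and $\langle z\rangle=\langle w\rangle=s+O(\tau_N)$ for some $s=s(y)$. Therefore

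$$c_2(N)+s^2=-\mathrm{Cov}(z,w)+O(\tau_N),\tag{15}$$

with an error constant independent of $y$.

Write the stack as $Ag_jB$. Differentiating (3) and using compactness gives

$$-\partial z/\partial\varepsilon_j\asymp t_A^2,\qquad-\partial w/\partial\varepsilon_j\asymp t_B^2.$$

Reveal $\varepsilon_1,\varepsilon_2,\dots$ successively. Given the earlier layers, the $j$-th martingale increments of $z$ and $w$ are decreasing functions of $\varepsilon_j$. Their slopes have magnitudes $\asymp t_A^2$ and $\asymp\tau_{N-j}$, so their conditional covariance is $\asymp t_A^2\tau_{N-j}$. Summing,

$$\mathrm{Cov}(z,w)\asymp\sum_{j=1}^N\tau_{j-1}\tau_{N-j}\asymp N\tau_N .$$

This term dominates (15) for large $N$. Since $c_2(N)+s^2=-\sum_{j\ge N}f_j(iy)$, we obtain

$$\limsup_N N^{-1}\ln|f_N(iy)|\ge\liminf_N N^{-1}\ln\tau_N.\tag{16}$$

By (3), the same increments are bounded by $Ce^{-2(j-1)n_-y}$ and $Ce^{-2(N-j)n_-y}$, now with $C$ independent of $y$. Thus $|f_N(iy)|\le CNe^{-2(N-1)n_-y}$. By the Phragmén–Lindelöf principle in the two quadrants, $e^{-2i(N-1)n_-\kappa}f_N(\kappa)$ is bounded in the upper half-plane. The Poisson–Jensen inequality and the symmetry $f_N(-\kappa)=\overline{f_N(\kappa)}$ on the real axis give

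$$\ln|f_N(iy)|\le-2(N-1)n_-y+\frac2\pi\int_0^\infty\frac{y\ln|f_N(\kappa)|}{\kappa^2+y^2}\,d\kappa .$$

On the real axis, $\limsup N^{-1}\ln|f_N|\le-d/(2L_{ph})$ by (1). Divide by $N$ and apply (16) and Fatou's lemma:

$$\frac1\pi\int_0^\infty\frac y{\kappa^2+y^2}\,\frac d{L_{ph}(\kappa)}\,d\kappa\le-2n_-y-\liminf_N\frac{\ln\tau_N}N.\tag{17}$$

For (ii), Jensen's inequality gives $\tau_N\ge\langle1/t\rangle^{-2}$. The average $\langle1/t\rangle$ grows as the $N$-th power of the top eigenvalue of $\langle\mathsf M_1\rangle$, which is $1+y\sqrt{\langle\varepsilon\rangle}+O(y^2)$. Divide (17) by $y$ and let $y\to0$. Monotone convergence yields (13).

For (iii), keep only the stacks with all $n_j\le n_-+1/y$. For these, comparison with a homogeneous slab gives $t\ge ce^{-N(n_-y+1)}$. The right side of (17) is then at most

$$2-\ln\mathrm{Prob}(n\le n_-+1/y)=\ln y+O(1).$$

The kernel $y/(\kappa^2+y^2)$ is at least $1/(2y)$ on $[0,y]$, which proves (14). ∎

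The law $L_{ph}\sim\omega^{-2}$ would make the integral (13) diverge, and so would $L_{ph}\sim\omega^{-1}$. For the uniform distribution on $[2,4]$, that integral is less than $2$.

Parts (i) and (iii) both apply to this distribution. By Markov's inequality, for every $\eta>0$ there are $c,C>0$ such that

$$\frac{c\,d}{\ln(k_0d)}\le L_{ph}\le\frac{C\,d}{\ln(k_0d)}\tag{18}$$

on all but a fraction $\eta$ of each sufficiently long frequency interval $[0,\omega]$. The layer matrices are bounded uniformly in $\kappa$, so $L_{loc}$ is bounded below. Hence $L_{ph}/L_{loc}\to0$ as $\omega\to\infty$.

## 5. Conclusion

The transmission phase of a disordered dielectric stack randomizes exponentially at every frequency. Its stationary distribution is given by (7), and a condition on a single layer decides whether it is uniform. The rate of the mean transmittance does not enter the relaxation. When $\Lambda>R$, the length $L_{ph}$ is fixed exactly by one eigenvalue of an operator on the circle.

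For long waves, $L_{ph}$ is one third of $L_{loc}$ at any disorder strength. For weak disorder it follows (12). The quadratic law observed in [5] holds only over a limited frequency range: causality forbids it at high frequencies, where the dispersion becomes logarithmic.

Several cases remain open. When $\Lambda\le R$, formula (10) gives only a bound. The lower bound in (18) is proved for most frequencies rather than for all. The resonances excluded in (11), the binary mixture of [5], and the rate for the reflection phase are not treated here.

## References

1. P. W. Anderson, Phys. Rev. **109**, 1492 (1958).
2. P. W. Anderson, D. J. Thouless, E. Abrahams and D. S. Fisher, Phys. Rev. B **22**, 3519 (1980).
3. C. J. Lambert and M. F. Thorpe, Phys. Rev. B **26**, 4742 (1982).
4. A. D. Stone, D. C. Allan and J. D. Joannopoulos, Phys. Rev. B **27**, 836 (1983).
5. R. S. Puzko and A. M. Merzlikin, Waves Random Complex Media **36**, 1313 (2026); arXiv:2205.07284.
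6. R. S. Puzko, A. I. Ignatov and A. M. Merzlikin, *Light polarization randomization in disordered systems*, arXiv:2612.05504.
7. P. A. Mello and S. Tomsovic, Phys. Rev. Lett. **67**, 342 (1991); the formula is quoted as Eq. (1) of [9].
8. M. Ancliff, *Distribution of the transfer matrix in disordered wires*, arXiv:1602.00373.
9. V. Freilikher and M. Pustilnik, *Phase randomness in a one-dimensional disordered absorbing medium*, arXiv:cond-mat/9611078.
10. P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985).
11. R. Aoun, *Random subgroups of linear groups are free*, arXiv:1005.3445, Theorem 4.35.
12. I. M. Lifshits, S. A. Gredeskul and L. A. Pastur, *Introduction to the Theory of Disordered Systems* (Wiley, 1988).
13. F. Ricci and E. M. Stein, J. Funct. Anal. **78**, 56 (1988).
14. C. Sadel and B. Virág, Commun. Math. Phys. **343**, 881 (2016).
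15. J.-M. Bismut, Z. Wahrsch. Verw. Gebiete **56**, 469 (1981).
16. T. G. Kurtz and P. Protter, Ann. Probab. **19**, 1035 (1991).
17. K. N. Rozanov, IEEE Trans. Antennas Propag. **48**, 1230 (2000).
18. M. A. Kats, *Lower bound on the thickness of broadband dielectric mirrors*, arXiv:2608.26633.
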